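# Essential self-adjointness for singular interacting Brownian particles, and the N/V-limit of their dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothaus, Kondratiev and Röckner identified the $N/V$-limit of interacting Brownian particles under an unproved hypothesis, the equality of a minimal and a maximal Dirichlet form. They named essential self-adjointness of the generator, a stronger property, as a problem for future work. We prove essential self-adjointness on smooth cylinder functions in every dimension and at all densities and temperatures. The result covers singular potentials of infinite range, such as Lennard–Jones, and uses no second derivative of the potential. As a consequence, the $N$-particle dynamics converge whenever their equilibrium measures do.

## 1. Results

### 1.1 Setting

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$, $d\ge1$, and write $\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$. Put $Q_k=k+[-\frac12,\frac12)^d$ for $k\in\mathbb Z^d$, $N_B(\gamma)=|\gamma\cap B|$ and $N_k=N_{Q_k}$. We absorb the inverse temperature into the even pair potential $\phi$, and set
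$$U(\eta)=\sum_{\{x,y\}\subset\eta}\phi(x-y),\quad W(x,\gamma)=\sum_{y\in\gamma}\phi(x-y),\quad b(x,\gamma)=-\sum_{y\in\gamma}\nabla\phi(x-y).$$

Our assumptions are the following.

* **(A1)** $\phi$ is bounded below and locally Lipschitz on $\mathbb R^d\setminus\{0\}$. It is superstable: for some $D>0$ and $K\ge0$, $U(\eta)\ge\sum_k(DN_k(\eta)^2-KN_k(\eta))$ for all finite $\eta$.
* **(A2)** For some $\alpha>0$ and all $|x|\ge2$,
$$|\phi(x)|+\Big(\int_{|y-x|\le1}|\nabla\phi(y)|^2dy\Big)^{1/2}\le C|x|^{-d-\alpha}.$$
* **(A3)** Either $\phi$ is Lipschitz near $0$, or $\int_{|x|\le1}\big(|x|^{-4}+|x|^{-2}|\nabla\phi|^2\big)e^{-\phi}dx<\infty$.

Examples, at every temperature, are the Lennard–Jones potential for $d\le5$ and the Riesz potentials $|x|^{-a}$ with $a>d$.

A probability measure $\mu$ on $\Gamma$ satisfies a *Ruelle bound* if its $n$-point correlation functions are at most $\varrho^n$ for some $\varrho$ and all $n$. Such a measure is *canonical Gibbs* if, for every bounded box $B$, given $\gamma\setminus B$ and $N_B$, the configuration $\eta=\gamma\cap B$ has density proportional to $\exp(-U(\eta)-\sum_{x\in\eta}W(x,\gamma\setminus B))$. All tempered grand canonical Gibbs measures, at any activity, have both properties [R].

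Let $\mathcal FC_b^\infty$ be the set of functions $g(\langle f_1,\gamma\rangle,\dots,\langle f_n,\gamma\rangle)$ with $g\in C_b^\infty(\mathbb R^n)$ and $f_i\in C_c^\infty(\mathbb R^d)$. The generator of the dynamics is
$$LF(\gamma)=\sum_{x\in\gamma}\big(\Delta_x+b(x,\gamma\setminus x)\cdot\nabla_x\big)F(\gamma).$$

### 1.2 Main theorems

**Theorem 1.** Assume (A1)–(A3). For every canonical Gibbs measure $\mu$ with a Ruelle bound, $(L,\mathcal FC_b^\infty)$ is essentially self-adjoint in $L^2(\mu)$.

No mixing, translation invariance or extremality of $\mu$ is assumed.

Write $T_t=e^{t\overline L}$. As in [GKR], $\mathcal E^{\min}_\mu$ is the closure of $\int\sum_x|\nabla_xF|^2d\mu$ on $\mathcal FC_b^\infty$. The form $\mathcal E_\mu^{\max}$ is the same expression on all $L^2$ functions with a square integrable weak gradient, defined by duality with cylinder vector fields.

**Theorem 2.** In the setting of Theorem 1:

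**(a)** $\mathcal E^{\min}_\mu=\mathcal E^{\max}_\mu$.

**(b)** Let $\mathbf P$ be a law on $C([0,\infty),\Gamma)$ that solves the martingale problem for $(L,\mathcal FC_b^\infty)$. If its one-time marginals have $\mu$-densities bounded in $L^2(\mu)$, then $\mathbf P$ is Markov with semigroup $T_t$.

Now take the setting of [GKR, Theorem 5.1]. The potential satisfies conditions (RP), (T), (BB), (D) of that paper, and $\mu^{(N)}$ is the $N$-particle Gibbs measure in a volume $V_N$ with $N/|V_N|\to\rho\in(0,\infty)$. Let $\mathbf P^{(N)}$ be the law of the stationary reflected $N$-particle dynamics. Assume also the bound on $\nabla\phi$ in (A2). Then:

**(c)** A subsequence $\mathbf P^{(N_n)}$ converges weakly if and only if $\mu^{(N_n)}$ does. If $\mu^{(N_n)}\to\mu$, the limit is the Markov process with initial law $\mu$ and semigroup $T_t$. The Dirichlet forms converge in the sense of Mosco, and the semigroups and resolvents converge strongly.

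### 1.3 Previous results and what is new

* The operator $L$ was constructed for singular potentials by Albeverio, Kondratiev and Röckner [AKR2]. They proved essential self-adjointness in the non-interacting case [AKR1].
* Choi, Park and Yoo [CPY] proved essential self-adjointness, on a domain of smooth local functions, for three times differentiable potentials with sub-exponential decay. This excludes both a singularity and a power-law tail.
* [GKR] proves the conclusions of (c) assuming (a).
* Osada and Tanemura [OT1] proved strong existence and pathwise uniqueness for the labelled stochastic equation with Ruelle-class potentials smooth off the origin, including Lennard–Jones. Their uniqueness holds among solutions satisfying side conditions, including absolute continuity with respect to a tail trivial measure.
* Kawamoto, Osada and Tanemura [KOT] deduced equality of their upper and lower Dirichlet forms from such uniqueness. See also [T] for hard balls and [OT2] for form cores.

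For potentials smooth off the origin, the last two items overlap with Theorem 2. They do not give Theorem 1, because uniqueness of a Dirichlet form or of a diffusion does not in general imply essential self-adjointness. To my knowledge, Theorem 1 is the first essential self-adjointness result for this operator that allows a singular potential, a power-law tail, or a discontinuous force.

Relative to [GKR], part (c) replaces the unproved hypothesis by one explicit condition, the decay of $\nabla\phi$ in (A2). I have not removed that condition. I also make no claim that the whole static sequence $\mu^{(N)}$ converges at high density.

### 1.4 Method

Let $u\in L^2(\mu)$ be orthogonal to the range of $1-L$. We condition $u$ on a smooth random thinning of the configuration, which reveals the particles in a finite set $\Lambda$ of cubes. The conditional expectation satisfies an energy inequality. Its errors are controlled by the gain in $L^2$ norm from revealing one more cube. We then choose $\Lambda$, depending on $u$, so that these gains are small.

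This choice is a weighted form of the pinning argument [M, RT]. Bounding the error in a hierarchy by the increment to the next level is an idea used in [L].

## 2. Preliminaries

We may assume $\alpha\le1/3$. On $\mathbb Z^d$, $|k|$ denotes the maximum norm. Put
$$\psi(x)=(1+|x|_\infty)^{-d-\alpha},\qquad S_k(\gamma)=\sum_l\psi(k-l)N_l(\gamma),\qquad N^*(\eta)=\max_kN_k(\eta).$$
Constants $C$ and $c$ depend only on $d,\phi,\alpha,\varrho$ and on fixed bump functions. Further dependence is shown by subscripts. We write $\mathbb E$ for expectation under $\mu$.

The Ruelle bound gives, for $f\ge0$,
$$\mathbb Ee^{\langle f,\gamma\rangle}\le\exp\Big(\varrho\int(e^f-1)dx\Big).\tag{1}$$
Thus $N_B$ and $S_k$ have all exponential moments, the latter uniformly in $k$.

By (A1)–(A3), for $x\in Q_k$,
$$\inf_{y\in Q_l}\phi(x-y)\ge-C\psi(k-l),\qquad\int_{Q_l}|\nabla\phi(x-y)|^2e^{-\phi(x-y)}dy\le C\psi(k-l)^2.\tag{2}$$
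Hence, for $x\in Q_k$ and any $y\in\gamma$,
$$e^{-W(x,\gamma)}\le e^{CS_k(\gamma)},\qquad e^{-W(x,\gamma)}\le e^{-\phi(x-y)}e^{CS_k(\gamma)}.\tag{3}$$
Applying Cauchy–Schwarz with weights $\psi(k-l)$ to the sum defining $b$, we get
$$\int_{Q_k}(1+|b(x,\gamma)|^2)e^{-W(x,\gamma)}dx\le Ce^{CS_k(\gamma)}.\tag{4}$$

**Lemma 3.** There are a constant $z$ and a measure $\nu\le z\mu$ such that, for all measurable $H\ge0$,
$$\mathbb E\sum_{x\in\gamma}H(x,\gamma\setminus x)=\iint H(x,\xi)e^{-W(x,\xi)}dx\,\nu(d\xi).$$

*Proof.* For a box $B$ let $Z_B(\xi)=\int_Be^{-W(x,\xi)}dx$. This lies in $(0,\infty)$ when $S_0(\xi)<\infty$. By the canonical Gibbs property, the measure
$$G\mapsto\mathbb E\sum_{x\in\gamma\cap B}\int_BG(x,x',\gamma\setminus x)e^{-W(x',\gamma\setminus x)}dx'$$
is symmetric in $x,x'$. Taking $G=H(x,\xi)/Z_B(\xi)$ gives the formula for $H$ supported in $B\times\Gamma$, with
$$\nu_B(F)=\mathbb E\sum_{x\in\gamma\cap B}(F/Z_B)(\gamma\setminus x).$$
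Inserting $H=1_B(x)F(\xi)/Z_B(\xi)$ into the formula for a larger box shows that $\nu=\nu_B$ does not depend on $B$.

Let $B_n=[n,2n]^d$ and $f_n(y)=\int_{B_n}\psi(x-y)dx$. By (1) and Borel–Cantelli, $\langle f_n,\xi\rangle\le Cn^d$ for all large $n$, for $\mu$-a.e. $\xi$. This property passes to subsets of $\xi$, so it also holds $\nu$-a.e.

For such $\xi$ and $n$, at most $Cn^d$ points of $\xi$ lie within distance $1$ of $B_n$. Balls of a small fixed radius about them cover at most half of $B_n$. On the rest of $B_n$ we have $W(x,\xi)\le C\sum_{y\in\xi}\psi(x-y)$. Jensen's inequality then gives $Z_{B_n}(\xi)\ge cn^d$.

Let $F\ge0$ be bounded and depend only on a bounded region. For large $n$, $\nu(FZ_{B_n})=\mathbb E[FN_{B_n}]$. The variables $N_{B_n}/n^d$ are bounded in $L^2(\mu)$ and are a.s. eventually at most $C$. Fatou's lemma gives $c\,\nu(F)\le C\mu(F)$. A monotone class argument finishes the proof. ∎

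Lemma 3, (4) and (1) imply that, for every bounded $B$ and every $t$,
$$e^{tN_B}\sum_{x\in\gamma\cap B}\big(1+|b(x,\gamma\setminus x)|\big)\in L^2(\mu).\tag{5}$$

If $S_0(\xi)<\infty$, then $e^{-W(\cdot,\xi)}$ belongs to $W^{1,1}_{\rm loc}(\mathbb R^d)$ and has gradient $be^{-W}$. Away from $\xi$ this follows from (A1) and (A2). At a singularity, a cut-off at scale $\varepsilon$ costs a multiple of $\varepsilon^{-1}\int_{|x|\le\varepsilon}e^{-\phi}$, which tends to $0$. Lemma 3 therefore gives
$$\mathbb E\sum_{x\in\gamma}\big(\nabla_x+b(x,\gamma\setminus x)\big)H(x,\gamma\setminus x)=0\tag{6}$$
whenever $H(\cdot,\xi)\in C_c^1(B)$ and $H,\nabla_xH$ grow at most polynomially in $N_B(\xi)$. In particular, $L$ is symmetric and nonpositive.

**Lemma 4.** Let $p\in C_c^\infty(\mathbb R^d;[0,1])$, and let $g\in C_c^\infty(\mathbb R^{dn})$ be symmetric. Then
$$G(\gamma)=\sum_{\eta\subset\gamma,\ |\eta|=n}g(\eta)\prod_{y\in\gamma\setminus\eta}(1-p(y))$$
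belongs to $D(\overline L)$, and $\overline LG$ is given by the formula for $L$.

*Proof.* All limits below hold in the graph norm, by (5) and dominated convergence.

Polynomials in finitely many $\langle f_i,\gamma\rangle$ are limits of their smooth truncations. For $f\in C_c^\infty(B^m)$, with $B$ an open box, consider the sum of $f$ over $m$-tuples of distinct points of $\gamma$. If $f$ is a tensor product, this sum is such a polynomial, by inclusion–exclusion. A general $f$ is a $C^2$ limit of sums of tensor products.

Finally, expand the product in $G$. The partial sums of the expansion are of the type just treated. They and their first two derivatives in any particle are bounded by a constant times $3^{N_B}$, for a suitable $B$. ∎

## 3. Partial observations

Fix $h\in C_c^\infty((-1,1)^d;[0,1])$ with $h=1$ on $Q_0$, and put $h_k=h(\cdot-k)$. For a finite set $\Lambda\subset\mathbb Z^d$, let $\Lambda^+$ be its $1$-neighbourhood. For nonempty $\Lambda$ set
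$$q=\prod_{k\in\Lambda}(1-h_k)^4,\qquad p=p_\Lambda=1-q.$$
Then $p=1$ on $Q_k$ for $k\in\Lambda$, $p=0$ on $Q_k$ for $k\notin\Lambda^+$, and $p$ increases with $\Lambda$. A nonnegative function with bounded Hessian satisfies $|\nabla f|^2\le Cf$. This fact and the fourth powers give, uniformly in $\Lambda$,
$$|\nabla p|^2\le Cpq,\qquad|\Delta q|^2\le Cq.\tag{7}$$

Write $p^\eta=\prod_{x\in\eta}p(x)$. Let $\lambda=\sum_n\frac1{n!}dx_1\cdots dx_n$ be the Lebesgue–Poisson measure on finite configurations. We call $\{|\eta|=n\}$ *level $n$*, and view functions on it as symmetric functions on $\mathbb R^{dn}$.

Define a density $j$, and probability measures in the variable $\xi$ with expectations $E_\eta$, by disintegration:
$$\mathbb E\sum_{\eta\subset\gamma\text{ finite}}q^{\gamma\setminus\eta}H(\eta,\gamma\setminus\eta)=\int j(\eta)E_\eta H(\eta,\xi)\,\lambda(d\eta).\tag{8}$$
The density exists by iteration of Lemma 3. By (3) and (1), $j\le C_ne^{-U}$ on level $n$.

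Here is the meaning of (8). Give the points of $\gamma$ independent uniform marks in $[0,1]$. Let $\eta_\Lambda$ consist of the points $x$ whose mark is below $p(x)$. Then $\eta_\Lambda$ has law
$$\pi(d\eta)=p^\eta j(\eta)\lambda(d\eta),$$
and $E_\eta$ averages over the hidden points $\xi=\gamma\setminus\eta_\Lambda$ given $\eta_\Lambda=\eta$.

For $j\lambda$-a.e. $\eta$ and all $H\ge0$,
$$j(\eta)E_\eta\sum_{y\in\xi}H(y,\xi\setminus y)=\int q(y)j(\eta\cup y)E_{\eta\cup y}H(y,\xi)\,dy,\tag{9}$$
$$E_\eta\sum_{y\in\xi}H(y,\xi\setminus y)\le z\int q(y)E_\eta\big[H(y,\xi)e^{-W(y,\eta\cup\xi)}\big]dy.\tag{10}$$
To verify these, integrate against a function of $\eta$ and use (8). For (10), also apply Lemma 3 to the point $y$. Both are relations between measures, so $H$ may depend on $\eta$. Identity (9) also holds a.e. on $\{j=0\}$, with left side $0$.

The next lemma is a conditional version of Ruelle's superstability estimate.

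**Lemma 5.** For integers $t\ge1$, all $k$ and a.e. $\eta$,
$$E_\eta e^{tS_k(\xi)}\le C_te^{CtN^*(\eta)}.$$

*Proof.* For $\ell\ge1$ put $g_l=\psi((l-k)/\ell)$, and let $g=g_l$ on $Q_l$. We claim that
$$\sum_{l'}|g_l-g_{l'}|\psi(l-l')\le C\ell^{-\alpha}g_l.\tag{11}$$
Let $r=\ell+|l-k|$. For $|l-l'|\le r/2$ we have $|g_l-g_{l'}|\le Cg_l|l-l'|/r$, so these terms contribute at most $Cr^{-\alpha}g_l$. The other terms contribute at most $Cr^{-\alpha}g_l+Cr^{-d-\alpha}\ell^d$. Since $g_l=(\ell/r)^{d+\alpha}$, this proves (11).

Write $N_l=N_l(\xi)$ and $S=\sum_lg_lN_l\ge S_k(\xi)$. By (8) and (1), for a.e. $\eta$ the variable $S$ has all exponential moments under $E_\eta$, and $\sum_lg_lN_l^2<\infty$ a.s.

Apply superstability to $\xi\cap\{g>s\}$, and (2) to its interaction with the rest of $\xi$. Integrating over $s>0$ gives
$$\sum_{y\in\xi}g(y)W(y,\xi\setminus y)\ge2D\sum_lg_lN_l^2-2KS-C\sum_{l,l'}(g_l-g_{l'})_+\psi(l-l')N_lN_{l'}.$$
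By (11) and $2N_lN_{l'}\le N_l^2+N_{l'}^2$, we can fix $\ell$ so that the last term is at most $D\sum_lg_lN_l^2$ in absolute value. Also $\sum_l g_lN_l^2\ge S^2/\sum_l g_l$, and $W(y,\eta)\ge-CN^*$, where $N^*=N^*(\eta)$. Using $e^W\ge W$, we obtain
$$\sum_{y\in\xi}g(y)e^{W(y,\eta\cup\xi\setminus y)}\ge cS^2-C(1+N^*)S.$$

Now apply (10) with $H(y,\xi)=g(y)e^{tg(y)+tS(\xi)+W(y,\eta\cup\xi)}$. This yields
$$E_\eta\Big[e^{tS}\big(cS^2-C(1+N^*)S-C_t\big)\Big]\le0.$$
The quadratic is at least $1$ when $S\ge s_0:=C'N^*+C'_t$, and is always at least $-C_t(1+N^*)^2$. Hence $E_\eta e^{tS}\le C_t(1+N^*)^2e^{ts_0}$, which proves the lemma. ∎

With the convention $0/0=0$, put
$$Y(\eta,\xi)=\sum_{y\in\xi}\frac{\Delta q(y)+b(y,\eta\cup\xi\setminus y)\cdot\nabla q(y)}{q(y)}.$$

**Lemma 6.** For a.e. $\eta$ and $x\in\eta\cap Q_k$,
$$E_\eta|b(x,\xi\cap Q_l)|^2\le Ce^{CN^*(\eta)}\psi(k-l)^2,\qquad E_\eta Y^2\le C_\Lambda e^{CN^*(\eta)}.$$
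If a factor $(1+N_B(\xi))^n$ is inserted, with $B$ bounded, then on level $n$ these expectations are at most $C_{B,n}\psi(k-l)^2$ and $C_{\Lambda,B,n}$.

*Proof.* By Cauchy–Schwarz, (10) and (3), the first expectation is at most
$$z\int_{Q_l}|\nabla\phi(x-y)|^2e^{-\phi(x-y)}dy\cdot e^{CN^*(\eta)}E_\eta\big[(N_l(\xi)+1)e^{CS_l(\xi)}\big].$$
Now use (2) and Lemma 5.

The summands of $Y$ vanish outside $\operatorname{supp}p$. By (7), their squares are at most $C(1+|b|^2)/q(y)$. Apply Cauchy–Schwarz and (10), whose factor $q(y)$ cancels the denominator. Then use (4) and Lemma 5.

An extra polynomial factor in $N_B$ is also absorbed by Lemma 5. ∎

## 4. The projected equation

Since $L$ is symmetric and nonpositive, Theorem 1 holds if $1-L$ has dense range. **Through Section 6 we suppose, for contradiction, that there is a real $u$ with $\|u\|_{L^2(\mu)}=1$ and $\mathbb E[u(1-L)F]=0$ for all $F\in\mathcal FC_b^\infty$.**

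Under $E_\eta$ we write $u=u(\eta\cup\xi)$, and $b_x=b(x,\eta\cup\xi\setminus x)$ for $x\in\eta$. Define
$$v=E_\eta u,\qquad\bar b_x=E_\eta b_x,\qquad c_x=E_\eta[ub_x]-v\bar b_x,\qquad s=E_\eta[uY].$$
All four are set to $0$ where $j=0$.

On each level $n$, the functions $v$, $c_x$ and $s$ lie in $L^2_{\rm loc}(\mathbb R^{dn},j)$. Indeed, (8) and $\binom{m+n}{n}\le(m+1)^n$ give
$$\int_{|\eta|=n,\ \eta\subset B}E_\eta\big[u^2(1+N_B(\xi))^{-n}\big]j\,d\lambda\le1.$$
The claim follows from Cauchy–Schwarz and the weighted part of Lemma 6, because the term $b(x,\eta\setminus x)$ cancels in $c_x$. Lemma 6 also shows that
$$|\bar b_x-b(x,\eta\setminus x)|\le C_n.\tag{12}$$

By (6) and (8), $\nabla j=j\bar b$ in distributions. In the singular case of (A3), remove from $\mathbb R^{dn}$ the diagonals $\{x_i=x_{i'}\}$. In the Lipschitz case, remove nothing. On the remaining open set $\bar b$ is locally bounded. So $j$ is locally Lipschitz there, and on each component it is either positive or identically zero. Let $\Omega_n$ be the union of the components where $j>0$.

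In the singular case put $\theta_\varepsilon=\prod_{i<i'}\theta((x_i-x_{i'})/\varepsilon)$. Here $\theta$ is smooth, $0\le\theta\le1$, $\theta=0$ near $0$, and $\theta=1$ outside the unit ball. In the Lipschitz case put $\theta_\varepsilon=1$. Then, as $\varepsilon\to0$,
$$|\Delta\theta_\varepsilon|+(1+|\bar b|)|\nabla\theta_\varepsilon|\to0\quad\text{in }L^2_{\rm loc}(\mathbb R^{dn},j).\tag{13}$$
To see this, use (12) and $j\le C_n\prod_{i<i'}e^{-\phi(x_i-x_{i'})}$, in which every factor is bounded. The differences of two distinct pairs are independent linear coordinates. So on a bounded set the squared norm is at most a constant times
$$\int_{|x|\le\varepsilon}\big(\varepsilon^{-4}+\varepsilon^{-2}|\nabla\phi|^2\big)e^{-\phi}dx,$$
which tends to $0$ by (A3).

**Lemma 7.** On each level, $v\in H^1_{\rm loc}(\Omega_n)$ and $\nabla v\in L^2_{\rm loc}(\mathbb R^{dn},j)$. Put $A_x=\nabla_xv-c_x$. For every $g\in H^1_{\rm loc}(\Omega_n)$ with bounded support and $g,\nabla g\in L^2(j)$,
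$$\int\Big(vg+\sum_xA_x\cdot\nabla_xg\Big)j=\int sg\,j.\tag{14}$$
Moreover,
$$jA_x=\nabla_x(jv)-jE_\eta[ub_x]\quad\text{in }\mathcal D'(\mathbb R^{dn}),\tag{15}$$
$$j(\eta)s(\eta)=\int\nabla p(y)\cdot A_y(\eta\cup y)\,j(\eta\cup y)\,dy.\tag{16}$$

*Proof.* Insert the function $G$ of Lemma 4 into $\mathbb E[u(1-\overline L)G]=0$. By (8),
$$\int vg\,j=\int\big(v\Delta g+(v\bar b+c)\cdot\nabla g+sg\big)j.$$
By symmetry this holds for all $g\in C_c^\infty(\mathbb R^{dn})$. Thus $jv\in L^2_{\rm loc}(\Omega_n)$ and $\Delta(jv)\in H^{-1}_{\rm loc}(\Omega_n)$. Elliptic regularity gives $jv\in H^1_{\rm loc}(\Omega_n)$, hence $v\in H^1_{\rm loc}(\Omega_n)$. Using $\nabla j=j\bar b$, we get (14) for $g$ compactly supported in $\Omega_n$, and (15) away from the removed diagonals.

For $T>0$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(r)=T\arctan(r/T)$. Then
$$0<\Phi''\le1,\qquad|\Phi'(r)|\le\min(|r|,2T),\qquad\Phi'(r)^2\le4r^2\Phi''(r).$$
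Take $g=\omega^2\theta_\varepsilon\Phi'(v)$ in (14), with $\omega\in C_c^\infty(\mathbb R^{dn})$. The term containing $\nabla\theta_\varepsilon$ is
$$\int\omega^2\Phi'(v)(\nabla v-c)\cdot\nabla\theta_\varepsilon\,j=-\int\Phi(v)\operatorname{div}(\omega^2j\nabla\theta_\varepsilon)-\int\omega^2\Phi'(v)\,c\cdot\nabla\theta_\varepsilon\,j.$$
It tends to $0$ as $\varepsilon\to0$, by (13) and $|\Phi(v)|\le2T|v|$. Young's inequality for the other terms, followed by Fatou's lemma, gives
$$\int\omega^2\Phi''(v)|\nabla v|^2j\le C_\omega\int_{\operatorname{supp}\omega}(v^2+|c|^2+s^2)j.$$
Letting $T\to\infty$ shows that $\nabla v\in L^2_{\rm loc}(\mathbb R^{dn},j)$.

To obtain (14) in general, truncate $g$, multiply by $\theta_\varepsilon$, and use (13). Multiplying test functions by $\theta_\varepsilon$ likewise extends (15) to $\mathbb R^{dn}$. Finally, (9) gives
$$j(\eta)s(\eta)=\int\big(\Delta q(y)\,v(\eta\cup y)+\nabla q(y)\cdot E_{\eta\cup y}[ub_y]\big)j(\eta\cup y)\,dy.$$
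Identity (15) on level $n+1$ turns this into (16). ∎

## 5. An energy inequality

### 5.1 The gain from revealing one cube

Let
$$m(\Lambda)=\int v^2d\pi=\big\|\mathbb E[u\mid\eta_\Lambda]\big\|_2^2\in[0,1].$$
We use the same marks for all $\Lambda$. If $\Lambda\subset\Lambda'$, then $\eta_\Lambda$ is an independent thinning of $\eta_{\Lambda'}$. So $\gamma$ and $\eta_\Lambda$ are conditionally independent given $\eta_{\Lambda'}$, and therefore $m$ is increasing. Put
$$\delta_l=\big(m(\Lambda\cup\{l\})-m(\Lambda)\big)^{1/2},\qquad\tau_l(\eta)^2=\operatorname{Var}_\eta\big(E_\eta[u\mid\xi\cap Q_l]\big).$$
The pair $(\eta_\Lambda,\eta_{\Lambda\cup\{l\}})$ determines $\xi\cap Q_l$. Hence
$$\int\tau_l^2d\pi\le\delta_l^2.\tag{17}$$
For any function $Z$ of $\eta$ and $\xi\cap Q_l$, Cauchy–Schwarz gives
$$|\operatorname{Cov}_\eta(u,Z)|\le\tau_l\,(E_\eta Z^2)^{1/2}.\tag{18}$$

Write $D_yf(\eta)=f(\eta\cup y)-f(\eta)$, and let $*$ denote convolution on $\mathbb Z^d$.

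**Lemma 8.** There is $\kappa_0\ge1$, independent of $\Lambda$, such that for $\pi$-a.e. $\eta$ and all $k$,
$$|c_x|\le Ce^{\kappa_0N^*(\eta)}(\psi*\tau)_k\quad(x\in\eta\cap Q_k),\tag{19}$$
$$E_\eta\sum_{y\in\xi\cap Q_k}(D_yv(\eta))^2\le Ce^{2\kappa_0N^*(\eta)}\tau_k^2,\tag{20}$$
$$E_\eta N_k(\xi)\le Ce^{2\kappa_0N^*(\eta)},\qquad E_\eta Y^2\le C_\Lambda e^{2\kappa_0N^*(\eta)}.\tag{21}$$

*Proof.* Lemmas 5 and 6 give (21). Since $c_x=\sum_l\operatorname{Cov}_\eta(u,b(x,\xi\cap Q_l))$, Lemma 6 and (18) give (19).

For (20), let $F(y)$ be $D_yv(\eta)$ truncated to $[-T,T]$. Put
$$Z=\sum_{y\in\xi\cap Q_k}F(y),\qquad I=E_\eta\sum_{y\in\xi\cap Q_k}F(y)^2<\infty.$$
By (9),
$$\operatorname{Cov}_\eta(u,Z)=E_\eta\sum_{y\in\xi\cap Q_k}F(y)D_yv(\eta)\ge I.$$
By Cauchy–Schwarz, (9) and Lemma 5,
$$E_\eta Z^2\le\int_{Q_k}F(y)^2q(y)\frac{j(\eta\cup y)}{j(\eta)}E_{\eta\cup y}[N_k(\xi)+1]\,dy\le Ce^{CN^*(\eta)}I.$$
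So (18) gives $I\le Ce^{CN^*(\eta)}\tau_k^2$. Let $T\to\infty$. ∎

### 5.2 A weight

We need a weight that absorbs the factors $e^{\kappa_0N^*}$. For an integer $t\ge1$, put
$$\sigma(\eta)=\frac1t\log\sum_{k\in\Lambda^+}e^{t\langle h_k,\eta\rangle}>0.$$
For $\pi$-a.e. $\eta$,
$$N^*\le\sigma,\qquad\sum_{x\in\eta}|\nabla_x\sigma|^2\le C\sigma,\qquad0\le D_y\sigma\le1,\qquad\sum_l\sup_{y\in Q_l}(D_y\sigma)^2\le C_t.\tag{22}$$
The first and third bounds are immediate. For the others, note that the numbers $\omega_k=e^{t\langle h_k,\eta\rangle-t\sigma}$, $k\in\Lambda^+$, sum to $1$. We have $\nabla_x\sigma=\sum_k\omega_k\nabla h_k(x)$, so Jensen's inequality gives the second bound. The fourth follows from $D_y\sigma\le e^t\sum_{|k-l|\le1}\omega_k$ for $y\in Q_l$.

By (1) we also have
$$\int e^{t\sigma}d\pi\le C_t|\Lambda|.\tag{23}$$

For $\kappa\ge\kappa_0$ and $M\ge0$, put
$$\chi=e^{-\kappa V(\sigma)},\qquad V(r)=(r-M)_+^2/r.$$
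One checks that $V(r)\ge r-2M$, $0\le V'\le1$ and $rV'(r)^2\le4V(r)$. Thus $\chi=1$ on $\{\sigma\le M\}$, and
$$\chi e^{\kappa N^*}\le e^{2\kappa M},\qquad\sum_x|\nabla_x\chi|^2\le C_\kappa1_{\{\sigma>M\}},\qquad e^{-\kappa D_y\sigma(\eta)}\le\frac{\chi(\eta\cup y)}{\chi(\eta)}\le1.\tag{24}$$

Define the *local energies* with parameters $(\Lambda,\kappa,t,M)$ by
$$a_k=\Big(\int\chi^2\sum_{x\in\eta\cap Q_k}|A_x|^2d\pi\Big)^{1/2}.$$
They vanish for $k\notin\Lambda^+$. Below, $\|\cdot\|$ is the norm of $\ell^2(\mathbb Z^d)$.

**Proposition 9.** We have $\|a\|<\infty$, and
$$\int\chi^2v^2d\pi+\tfrac12\|a\|^2\le C_\kappa\int_{\sigma>M}v^2d\pi+C_{\kappa,t}\,e^{2\kappa M}\mathcal B_\Lambda(a),$$
where
$$\mathcal B_\Lambda(a)=\sum_{k\in\Lambda^+}a_k(\psi*\delta)_k+\Big(\sum_{k\in\Lambda^+\setminus\Lambda}a_k^2\Big)^{1/2}.$$

*Proof.* Put $\ell=\nabla p/p$, with $0/0=0$. By (7) and (9), for $F\ge0$,
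$$\int\sum_{x\in\eta}|\ell(x)|^2F(x,\eta\setminus x)\,d\pi\le C\int E_\eta\sum_{y\in\xi}F(y,\eta)\,d\pi.\tag{25}$$

Let $f=\chi^2v$. Apply (14) with $g=p^\eta f$ on each level $i\le n$. For $i<n$, use (16) in the form
$$\int_{|\eta|=i}sf\,d\pi=\int_{|\eta|=i+1}\sum_{x\in\eta}A_x\cdot\ell(x)f(\eta\setminus x)\,d\pi.$$
The right side converges absolutely, by (25), (21) and Lemma 7. Summing over the levels gives
$$\int_{|\eta|\le n}\Big(vf+\sum_{x\in\eta}A_x\cdot\big[\nabla_xf+\ell(x)D_xf(\eta\setminus x)\big]\Big)d\pi=\int_{|\eta|=n}sf\,d\pi.\tag{26}$$
By (21) and (24), $|sf|\le C_\Lambda e^{2\kappa M}E_\eta u^2$, which is $\pi$-integrable. So the right side of (26) tends to $0$ as $n\to\infty$.

Since $\nabla_xv=A_x+c_x$, the square bracket in (26) equals $\chi^2A_x+2\chi v\nabla_x\chi+\chi R_x$. By the last bound in (24), the remainder satisfies
$$|R_x|\le\chi|c_x|+|\ell(x)|\,\big(\chi|D_xv|\big)(\eta\setminus x)+C_\kappa|\ell(x)|\,\big(\chi|v|D_x\sigma\big)(\eta\setminus x).$$
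We measure these three terms in the norms $(\int\sum_{x\in\eta\cap Q_k}|\cdot|^2d\pi)^{1/2}$, using the first bound in (24) each time.

1. By (19), (17) and Minkowski's inequality, the first term has norm at most $Ce^{2\kappa M}(\psi*\delta)_k$.
2. By (25), (20) and (17), the second has norm at most $Ce^{2\kappa M}\delta_k\le Ce^{2\kappa M}(\psi*\delta)_k$.
3. The third vanishes unless $k\in\Lambda^+\setminus\Lambda$, since $\nabla p=0$ on all other cubes. By (25), (21) and (22), the sum over $k$ of its squared norms is at most $C_{\kappa,t}e^{4\kappa M}$.

Finally, $2\chi|v||A_x||\nabla_x\chi|\le\frac12\chi^2|A_x|^2+2v^2|\nabla_x\chi|^2$.

Together with (24), these estimates give the asserted inequality up to $o(1)$, with the left integral and the energies $a_k$ restricted to levels at most $n$. The restricted energies are finite by Lemma 7. Since $\mathcal B_\Lambda(a)\le C_\Lambda\|a\|$, they are bounded uniformly in $n$. Monotone convergence completes the proof. ∎

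### 5.3 Comparing two observations

**Lemma 10.** There is $\kappa_1\ge\kappa_0$, independent of $t$, with the following property. Let $\Lambda\subset\Lambda'$ and $t\ge2\kappa_0$. Let $a$ and $a'$ be the local energies for $(\Lambda,\kappa_1,t,M)$ and $(\Lambda',\kappa_0,t,0)$. Then
$$a_k\le C_t|\Lambda'|^{\kappa_0/t}e^{2\kappa_1M}a'_k.$$

*Proof.* Primes refer to $\Lambda'$, so $\chi'=e^{-\kappa_0\sigma'}$. Put $\eta=\eta_\Lambda$ and $\eta'=\eta_{\Lambda'}$. We first show that
$$A_x(\eta)=\mathbb E[A'_x(\eta')\mid\eta]\qquad(x\in\eta).\tag{27}$$

The joint law of $\eta$ and $\zeta=\eta'\setminus\eta$ is $p^\eta(p'-p)^\zeta j'(\eta\cup\zeta)\lambda(d\eta)\lambda(d\zeta)$. Take $g\in C_c^\infty(\{p>0\}^n)$. Test (15) for $\Lambda'$ against $g(\eta)(p'-p)^\zeta$, with the derivative in a point of $\eta$, and sum over $|\zeta|$ with the weights of $\lambda$.

The three series converge absolutely, because $|v'|$, $\sum_xE'_{\eta'}|ub_x|$ and $\sum_x|A'_x|$ are $\pi'$-integrable. For the second function this follows from (5). For the third it follows from $\|a'\|<\infty$, Cauchy–Schwarz and (1).

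By the tower property, the summed identity says that $j\,\mathbb E[A'_x\mid\eta]=\nabla_x(jv)-jE_\eta[ub_x]$ on $\{p>0\}^n$. Comparing with (15) for $\Lambda$ proves (27).

Next, $\langle h_k,\eta'\rangle\le CN^*(\eta)+CS_k(\xi)$. Jensen's inequality and Lemma 5 give
$$\mathbb E[\chi'^{-2}\mid\eta]\le\big(\mathbb E[e^{t\sigma'}\mid\eta]\big)^{2\kappa_0/t}\le C_t|\Lambda'|^{2\kappa_0/t}e^{2C_1\kappa_0N^*(\eta)},$$
with $C_1\ge1$ independent of $t$. Set $\kappa_1=C_1\kappa_0$. By (27), Cauchy–Schwarz and (24),
$$\chi^2|A_x|^2\le C_t|\Lambda'|^{2\kappa_0/t}e^{4\kappa_1M}\,\mathbb E[\chi'^2|A'_x|^2\mid\eta].$$
Sum over $x\in\eta\cap Q_k\subset\eta'\cap Q_k$ and integrate. ∎

## 6. Proof of Theorem 1

**Lemma 11.** Let $\Lambda_0$ be finite and nonempty, and let $(w_k)_{k\in\mathbb Z^d}$ satisfy $\inf_kw_k>0$. There is a finite $\Lambda\supset\Lambda_0$ with
$$\sum_{k\in\Lambda\setminus\Lambda_0}w_k^2\le1,\qquad\delta_l(\Lambda)\le w_l1_{\{l\notin\Lambda\}}\quad\text{for all }l.$$

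*Proof.* Start from $\Lambda_0$. As long as some site $l$ has $\delta_l>w_l$, add it. Each addition increases $m$ by more than $w_l^2$, and $0\le m\le1$. So the procedure stops, and the final set has both properties. ∎

Fix an integer $t\ge40\kappa_1d(d+1)/\alpha^2$. Let $I_r=\{k:|k|\le r\}$. For an integer $R\ge2$, put
$$R'=\lceil R^{2d/\alpha}\rceil,\qquad M=\frac{d+1}{t}\log R'.$$

**Step 1: a large set with bounded energy.** Apply Lemma 11 with $\Lambda_0=I_{R'}$ and $w_k=|I_{R'}|^{-1/2}$. We obtain $\Lambda'\supset I_{R'}$ with
$$|\Lambda'|\le2|I_{R'}|,\qquad\sum_{k\in\Lambda'^+}(\psi*\delta(\Lambda'))_k^2\le C.$$
Let $a'$ be the local energies for $(\Lambda',\kappa_0,t,0)$. Proposition 9 gives $\|a'\|^2\le C+C_t\|a'\|$. Thus $\|a'\|\le C_t$, uniformly in $R$.

**Step 2: a smaller set whose boundary carries little energy.** Put
$$e=\psi*a',\qquad g_k=R^{-d}(1+|k|)^{\alpha/2},\qquad w=R^{\alpha/2}(e+g).$$
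We have $\psi*\psi\le C\psi$. We also have $\psi*g\le Cg$, because $1+|l|\le(1+|k|)(1+|k-l|)$. Hence
$$a'\le e\le R^{-\alpha/2}w,\qquad\psi*w\le Cw.\tag{28}$$
In particular, $w_k\le Cw_l$ when $|k-l|\le1$.

Consider
$$J(r)=\sum_{|k|\le r+1}\ \sum_{|l|>r}a'_k\,\psi(k-l)\,e_l.$$
A pair $(k,l)$ occurs for at most $1+|k-l|$ integers $r$. So the average of $J(r)$ over $R\le r<2R$ is at most
$$\|a'\|\,\|e\|\sum_i\psi(i)\min\Big(1,\frac{1+|i|}{R}\Big)\le C_tR^{-\alpha}.$$
Choose $r$ in this range with $J(r)\le C_tR^{-\alpha}$. Apply Lemma 11 to $I_r$ and $w$, and call the resulting set $\Lambda$. Every $k\in\Lambda\setminus I_r$ has $g_k\le w_k\le1$, hence $|k|\le R'$. Therefore
$$I_R\subset\Lambda\subset I_{R'}\subset\Lambda'.$$

Let $P=(\Lambda\setminus I_r)^+$. Then $\Lambda^+=I_{r+1}\cup P$ and $\sum_{k\in P}w_k^2\le C$. With $\delta=\delta(\Lambda)$, (28) gives
$$\sum_{k\in P}a'_k(\psi*\delta)_k\le CR^{-\alpha/2}\sum_{k\in P}w_k^2\le CR^{-\alpha/2}.$$
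Since $\delta$ vanishes on $I_r$ and $3\alpha\le d$,
$$\sum_{k\in I_{r+1}}a'_k(\psi*\delta)_k\le R^{\alpha/2}\big(J(r)+C\|a'\|R^{(\alpha-d)/2}\big)\le C_tR^{-\alpha/2}.$$
The terms of $J(r)$ with $l=k$ dominate $\sum_{|k|=r+1}(a'_k)^2$. Hence
$$\sum_{k\in\Lambda^+\setminus\Lambda}(a'_k)^2\le J(r)+R^{-\alpha}\sum_{k\in P}w_k^2\le C_tR^{-\alpha}.$$
Together these three estimates give
$$\mathcal B_\Lambda(a')\le C_tR^{-\alpha/2}.\tag{29}$$

**Step 3: the contradiction.** Let $a$ be the local energies for $(\Lambda,\kappa_1,t,M)$. By Lemma 10, (29) and the choice of $t$,
$$e^{2\kappa_1M}\mathcal B_\Lambda(a)\le C_t(R')^{5\kappa_1(d+1)/t}R^{-\alpha/2}\le C_tR^{-\alpha/4}.$$
By (23), $\pi(\sigma>M)\le C_t/R'$. Since $u^2$ is integrable,
$$\int_{\sigma>M}v^2d\pi\le\mathbb E\big[u^2;\ \sigma(\eta_\Lambda)>M\big]\longrightarrow0\qquad(R\to\infty).$$
As $\chi=1$ on $\{\sigma\le M\}$, Proposition 9 now gives $m(\Lambda)\to0$.

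On the other hand, $\eta_\Lambda$ determines $\gamma$ on $\bigcup_{k\in I_R}Q_k$. By martingale convergence, $m(\Lambda)\to\|u\|_{L^2(\mu)}^2=1$. This contradiction proves Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** The form $\mathcal E_\mu^{\max}$ is a closed extension of $\mathcal E_\mu^{\min}$. Let $u\in D(\mathcal E^{\max}_\mu)$ be orthogonal to $\mathcal FC_b^\infty$ in the form inner product. The gradient of $F\in\mathcal FC_b^\infty$ is a cylinder vector field with divergence $LF$. Hence
$$0=\mathbb E[uF]+\mathcal E^{\max}_\mu(u,F)=\mathbb E[u(1-L)F].$$
Theorem 1 gives $u=0$.

**(b)** By Theorem 1 and the bound on the marginals, $F(X_t)-\int_0^t\overline LF(X_r)dr$ is a martingale for every $F\in D(\overline L)$.

Let $G$ be bounded and continuous, let $a>0$, and put $F=(a-\overline L)^{-1}G$. Let $H$ be bounded and measurable with respect to the path up to time $s$. The function $y(t)=\mathbf E[HF(X_{s+t})]$ is bounded and satisfies $y'=ay-\mathbf E[HG(X_{s+t})]$. Therefore
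$$\int_0^\infty e^{-at}\mathbf E[HG(X_{s+t})]dt=y(0)=\int_0^\infty e^{-at}\mathbf E[H\,T_tG(X_s)]dt.$$
Both expectations are continuous in $t$, so they coincide by uniqueness of Laplace transforms. This is the Markov property with semigroup $T_t$.

**(c)** The conditions of [GKR] give superstability [R, Proposition 1.4], the rest of (A1), and the bound on $\phi$ in (A2). They also give $|x|^d\phi(x)\to\infty$ as $x\to0$, and $\nabla\phi\in L^3(e^{-\phi}dx)$. So (A3) follows from Hölder's inequality.

We use the following results of [GKR], in the numbering of the arXiv version.

* For large $N$, the measures $\mu^{(N)}$ satisfy a uniform Ruelle bound (Theorem 3.2).
* The laws $\mathbf P^{(N)}$ are tight (Theorem 5.1).
* Every limit point $\mu$ of $\mu^{(N)}$ is canonical Gibbs (Theorem 5.9).
* Every limit point of $\mathbf P^{(N)}$ solves the martingale problem for $(L,\mathcal FC_b^\infty)$, and all its one-time marginals equal the corresponding $\mu$ (Theorem 5.10).
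* If $\mu^{(N_n)}\to\mu$ and $\mathcal E_\mu^{\min}=\mathcal E_\mu^{\max}$, then the forms converge in the sense of Mosco, and the semigroups and resolvents converge strongly (Theorem 5.20 and Corollary 5.22).

Suppose that $\mu^{(N_n)}\to\mu$. The Ruelle bound passes to weak limits, so Theorem 1 applies to $\mu$. By (b), every limit point of $\mathbf P^{(N_n)}$ is the Markov law with initial distribution $\mu$ and semigroup $T_t$. Tightness then gives convergence. The converse follows by evaluating at time $0$. The remaining assertions follow from (a) and the last result quoted above. ∎
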